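\documentclass[prl,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Exact power law for the hitting probability of self-affine Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-affine process started at $x$ in the box $[0,L]$ leaves through $L$ with a probability $Q(z)$, where $z=x/L$. Majumdar, Rosso and Zoia argued by scaling that $Q$ vanishes at $z=0$ with exponent $\theta/H$, the ratio of the persistence and Hurst exponents. We prove that $Q(z)=Az^{\theta/H}[1+O(z^{\omega})]$, with $A,\omega>0$, for every continuous self-affine Gaussian process whose covariance obeys one explicit condition. The class contains fractional Brownian motion for all $H$, its repeated integrals, and all Riemann--Liouville processes. For the same class we prove pure power laws for the survival probability and for diffusion in a random potential. For fractional Brownian motion we also obtain an exact formula for the ratio of the hitting and survival amplitudes.
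\end{abstract}

\maketitle

A polymer that has just entered a nanopore usually slides back out. The rare successful passages are described by a two-boundary problem: the translocated length starts at a small value $x$ and must reach the full length $L$ before it returns to zero. The relaxation of the chain gives this coordinate a long memory, and fractional Brownian motion (fBm) has been proposed as a model for it~\cite{ZRM}. For any self-affine motion with Hurst exponent $H$, the probability of success is a function $Q(z)$ of $z=x/L$. Majumdar, Rosso and Zoia~\cite{MRZ} predicted that $Q(z)\sim z^{\phi}$ with $\phi=\theta/H$, where $t^{-\theta}$ is the decay of the probability to survive on a half-line. Their argument replaces reaching $L$ by surviving for a time $L^{1/H}$. It does not control the error of this replacement, and it takes the power law for survival as an input.

The prediction agrees with solvable models~\cite{BB,Bremont}. For fBm, where $\theta=1-H$~\cite{Molchan}, it has been proved up to powers of logarithms, for $H\ge1/2$ and integer times~\cite{ADGP}. The prefactor has been studied by expansion around $H=1/2$~\cite{Wiese} and by an approximate self-consistent theory~\cite{Dolgushev}. The one-boundary problem for fBm was settled only recently: M\"onch~\cite{Monch} proved a pure power law for survival when $H<1/2$, and Hashorva and Novikov~\cite{HN} did so for all $H$, with a rate. For general Gaussian processes the available theorems give the logarithmic order of persistence probabilities~\cite{FFM}. In this Letter we prove sharp asymptotics for the two-boundary problem, and for a whole class of processes whose exponent $\theta$ is in most cases unknown.

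Let the position be $x+X(t)$, where $X$ is a centered Gaussian process with continuous paths, self-affine with exponent $H>0$, and $\langle X(1)^2\rangle=1$. In logarithmic time, $U(s)=e^{-Hs}X(e^s)$ is stationary, with correlation $r(s)=\langle U(0)U(s)\rangle$. Our only further assumption is that
\begin{equation}
r(s)\cosh(\eta s)\ \text{ is a positive definite function for some }\eta>0 .
\label{cond}
\end{equation}
We require neither stationary increments nor positive correlations.

We obtain three results. $i)$ Let $S(t)=P(X>-1\text{ on }[0,t])$. There are constants $\theta,A,B,\omega\in(0,\infty)$ such that, as $t\to\infty$ and $z\to0$,
\begin{equation}
S(t)=B\,t^{-\theta}\,[1+O(t^{-\omega})],\qquad
Q(z)=A\,z^{\theta/H}\,[1+O(z^{\omega})].
\label{main}
\end{equation}
For fBm the two amplitudes are related by
\begin{equation}
\frac AB=\frac{\rho}{H\langle M\rangle},\qquad
M=\max_{[0,1]}X,\qquad
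\rho=\Big\langle\int_{-\infty}^{\infty}n_x\,dx\Big\rangle ,
\label{ratio}
\end{equation}
where $n_x$ counts the excursions of $X$ above $x$ that begin during $(0,1]$ and reach $x+1$. The right side involves no conditioning on a rare event. $ii)$ For diffusion in a random potential that belongs to our class, the disorder-averaged hitting probability in a large box is asymptotic to $A_Vz^{\theta_V}$. Here $0<A_V<\infty$, and $\theta_V$ is the persistence exponent of the potential. $iii)$ The incomplete Beta form of $Q$ found in solvable models fails for fBm whenever $H$ is close enough to $1$.

The closest earlier work is Ref.~\cite{HN}. Its authors show that fBm satisfies \eqref{cond} and use this, through a coupling, to decouple one-sided constraints at distant times. Their proof also uses the positivity of the fBm correlations and the known value of $\theta$; they mention, without details, an approach for a wider class. For the survival probability of fBm their error exponent is better than ours. The hitting event, however, is a union of one-sided events over all exit times, and it is not convex. We handle it through a covariance bound for arbitrary Lipschitz functionals of the conditioned path. Standard Gaussian facts, such as the Cameron--Martin formula and Fernique's theorem, can be found in~\cite{Bogachev}.

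\medskip
{\em Gaussian self-affine processes.} We first check \eqref{cond} for the usual models. Write $r(s)=\int e^{i\lambda s}f(\lambda)\,d\lambda$. Suppose that $f$ is analytic and free of zeros in a strip around the real axis, with $|f'/f|\le K$ there. Then $|\log f(\lambda+i\eta)-\log f(\lambda)|\le K\eta$. Shifting the contour shows that $r(s)\cosh\eta s$ has spectral density $\mathrm{Re}\,f(\lambda+i\eta)$, which is positive for small $\eta$.

For $p>0$, the function $\gamma_p(\lambda)=\Gamma(p+i\lambda)\Gamma(p-i\lambda)$ is analytic and free of zeros for $|\mathrm{Im}\,\lambda|\le p/2$. Its logarithmic derivative is bounded there, because $\Gamma'(\zeta)/\Gamma(\zeta)=\log\zeta+O(1/|\zeta|)$. Hence \eqref{cond} holds whenever $f$ is a ratio of finite products of such functions. Beta integrals give the known spectral densities
\[
f\propto\frac{\gamma_H\,\gamma_{1-H}}{\gamma_{1/2}\,\gamma_{1+H}}\quad\text{for fBm},\qquad
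f\propto\frac{\gamma_{1/2}}{\gamma_{1+H}}\quad\text{for }X(t)\propto\int_0^t(t-u)^{H-1/2}dW(u).
\]
The second is the Riemann--Liouville process, driven by a Brownian motion $W$; the case $H=3/2$ is random acceleration. Integrating $X$ in time multiplies $f$ by a constant times $\gamma_{1+H}/\gamma_{2+H}$, so all repeated integrals are covered. So is $r(s)=[\cosh(s/2)]^{-d/2}$, which arises from the diffusion equation in dimension $d$~\cite{BMS} and has $f\propto\gamma_{d/4}$.

We use \eqref{cond} in the following form. By Bochner's theorem, $r(s)\cosh\eta s$ is the Fourier transform of a probability measure $\chi$. Thus $|r(s)|\le2e^{-\eta|s|}$, and for $0\le a<\eta$
\[
e^{as}r(s)=\int e^{i\lambda s}f_a(\lambda)\,d\lambda,\qquad
f_a(\lambda)=\frac1{2\eta}\int\frac{\chi(d\lambda')}{\cosh[\pi(\lambda-\lambda'+ia)/2\eta]} .
\]
Since $f_0>0$, we have $I\equiv\int r(s)\,ds>0$, and the covariance matrix of $U$ at distinct times is invertible. Since $\sqrt2\cosh(y+i\pi/4)=\cosh y+i\sinh y$ has argument in $(-\pi/4,\pi/4)$, we also have
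\begin{equation}
|f_a|\le\sqrt2\,\mathrm{Re}\,f_a\qquad\text{for }a=0\text{ and }a=\eta/2 .
\label{sector}
\end{equation}

\medskip
{\em Loss of memory above a wall.} Fix $\beta\ge1$. A \emph{wall} is a function $b:\mathbb R\to[-\infty,\beta]$ such that $Z(b)\equiv P(U\ge b\text{ everywhere})>0$. We write $P_b$, $\langle\cdot\rangle_b$ and $\Cov_b$ for the law, mean and covariance given $U\ge b$, and we set $\|U\|_J=\max_J|U|$. In this section the positive constants $C,c$ depend only on the process and on $\beta$. In particular, all estimates are uniform in the wall.

By continuity of $U$, the event $\{U\ge b\}$ is determined by a countable dense subset of the graph of $b$. It is therefore a decreasing limit of the events of \emph{finite} walls, which equal $-\infty$ outside a finite set. We proceed in four steps.

(a) \emph{Correlations decay.} Let $F$ and $G$ be functionals of the path on two compact intervals at distance $d\ge0$, both 1-Lipschitz for the supremum norm. Then
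\begin{equation}
|\Cov_b(F,G)|\le2e^{-\eta d/2}.
\label{cov}
\end{equation}
To prove this, approximate $b$ by finite walls. Evaluate $F$ and $G$ on piecewise linear interpolations of the path, and mollify them. Approximate each constraint by a weight $e^{-\Psi_i}\le1$, with $\Psi_i$ smooth and convex and $\Psi_i''$ compactly supported. By dominated convergence it suffices to treat smooth $F,G$ of finitely many variables $u_i=U(s_i)$, under the law
\[
\nu\propto e^{-\Phi(u)}du,\qquad
\Phi=\tfrac12\,u\cdot\Sigma^{-1}u+\sum_i\Psi_i(u_i),\qquad \Sigma_{ij}=r(s_i-s_j).
\]
The Hessian of $\Phi$ is $\Sigma^{-1}+\Psi''$, with $\Psi''$ diagonal, bounded and nonnegative. For such a law the Helffer--Sj\"ostrand formula~\cite{HS} states that
\[
\Cov_\nu(F,G)=\langle\nabla G\cdot v\rangle_\nu,\qquad
(\mathcal L+\Psi''+\Sigma^{-1})\,v=\nabla F .
\]
Here $\mathcal L=-\Delta+\nabla\Phi\cdot\nabla$ is self-adjoint and nonnegative on $L^2(\nu)$, and acts on each component of $v$.

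As in~\cite{HS,CT}, we conjugate by an exponential weight. Put $D=\mathrm{diag}(e^{as_i})$ and $\tilde\Sigma=D\Sigma D^{-1}$, with $a$ as in \eqref{sector}. For real vectors $p,q$ we have $p\cdot\tilde\Sigma q=\int\hat p\,\overline{\hat q}\,f_a\,d\lambda$, where $\hat p=\sum_jp_je^{i\lambda s_j}$. Thus $[p]^2\equiv p\cdot\tilde\Sigma p=\int|\hat p|^2\,\mathrm{Re}f_a\,d\lambda$ defines a norm. From \eqref{sector} and $\int f_a=1$,
\[
|p\cdot\tilde\Sigma q|\le\sqrt2\,[p]\,[q],\qquad [p]\le\sum_j|p_j| .
\]
Take $q=D\Sigma^{-1}v$, so that $Dv=\tilde\Sigma q$. Since $D$ commutes with $\mathcal L+\Psi''$, the equation for $v$ becomes $(\mathcal L+\Psi'')Dv+q=D\nabla F$. Take the scalar product with $Dv$, average, and drop the first term, which is nonnegative. This gives $\langle[q]^2\rangle_\nu\le\sqrt2\,\langle[D\nabla F][q]\rangle_\nu$, and hence $\langle[q]^2\rangle_\nu\le2\langle[D\nabla F]^2\rangle_\nu$. Therefore
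\[
|\Cov_\nu(F,G)|=|\langle D^{-1}\nabla G\cdot\tilde\Sigma q\rangle_\nu|
\le2\,\langle[D\nabla F]^2\rangle_\nu^{1/2}\,\langle[D^{-1}\nabla G]^2\rangle_\nu^{1/2}.
\]
The Lipschitz property means $\sum_j|\partial_jF|\le1$, and likewise for $G$. If $F$ depends on times $\le s$ and $G$ on times $\ge s+d$, the last two factors are at most $e^{as}$ and $e^{-a(s+d)}$. We obtain \eqref{cov} by taking $a=\eta/2$, or $a=0$ if the intervals overlap.

(b) \emph{The wall does not push the path far.} For every interval $J$ of unit length,
\begin{equation}
\langle\|U\|_J\rangle_b\le C,\qquad P_b(\|U\|_J\ge y)\le Ce^{-cy}.
\label{height}
\end{equation}
For the first bound we may take $J=[0,1]$ and $b$ finite. We compare $b$ with a wall lowered linearly away from $J$, a comparison also made in~\cite{HN}. A union bound over unit intervals gives $c_0$ such that $P(U(s)\ge-c_0(1+|s|)\text{ for all }s)\ge1/2$. For $w_0(s)=c_1+c_2|s|$, with suitable constants $c_1,c_2>0$,
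\[
(r*w_0)(s)\ge I\,w_0(s)-c_2\int|t\,r(t)|\,dt>\beta+c_0(1+|s|).
\]
Let $w_1$ be $w_0$ cut off outside an interval so large that $h=r*w_1$ still exceeds $\beta+c_0(1+|s|)$ at the finitely many points of the wall. Then $Z(b-h)\ge1/2$, and $\|h\|_J\le\|\,|r|*w_0\|_J\le C$.

For $0\le u\le1$, let $\nu_u$ be $P_b$ reweighted by $\exp(u\int w_1U\,ds)$. By the Cameron--Martin formula, $\nu_u$ is the law of $U+uh$ given $U\ge b-uh$. The constant in \eqref{cov} does not involve $\beta$, so that bound applies to $\nu_u$:
\[
\Big|\frac d{du}\langle\|U\|_J\rangle_{\nu_u}\Big|
=\Big|\int w_1(s)\,\Cov_{\nu_u}(\|U\|_J,U(s))\,ds\Big|
\le2\int w_0(s)\,e^{-\eta\,\mathrm{dist}(s,J)/2}ds\le C .
\]
At $u=1$ the mean is at most $2\langle\|U\|_J\rangle+\|h\|_J\le C$. This proves the first bound.

The second follows from Borell's lemma~\cite{Borell}. If a log-concave law gives mass at least $3/4$ to a symmetric convex set, then the complement of its dilation by $y\ge1$ has mass at most $3^{-(y+1)/2}$. The law $P_b$ is log-concave, being a Gaussian law restricted to a convex set.

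(c) \emph{Raising the path costs little.} Let $w(s)=\Lambda e^{-\alpha|s|}$ and $g=r*w$. Since $|w(s-t)-w(s)|\le(e^{\alpha|t|}-1)w(s)$, for small $\alpha$ we have $g\ge Iw/2$ and $|g'|\le C\alpha w$. We fix $\alpha$ and $\Lambda$ so that
\begin{equation}
g>0,\qquad |g'|<Hg,\qquad g\ge1\text{ on }[0,1].
\label{bump}
\end{equation}
Let $J$ have length at most $\ell$, where from now on $\ell\ge1$. A sum $w_J$ of $\lceil\ell\rceil$ translates of $w$ gives a positive function $g_J=r*w_J$ with $g_J\ge1$ on $J$. The variable $\xi=\int w_JU\,ds$ obeys $\langle\xi^2\rangle\le C\ell^2$ and, by \eqref{height}, $\langle|\xi|\rangle_b\le C\ell$. For any event $\cA\subset\{U\ge b\}$ and any $y\ge0$,
\begin{equation}
P(\cA+yg_J)=\big\langle\mathbf 1_\cA\,e^{-y\xi-y^2\langle\xi^2\rangle/2}\big\rangle\ge P(\cA)-Cy\ell\,Z(b).
\label{shift}
\end{equation}
The equality is the Cameron--Martin formula. The inequality follows from $e^{-u}\ge1-u$ if $y\ell\le1$, and is trivial otherwise. Note that the raised paths remain above $b$.

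Let $J$ have unit length. For a large constant $C_1$, the event $\cA=\{U\ge b,\ \|U\|_J\le C_1,\ |\xi|\le C_1\}$ has $P_b(\cA)\ge1/2$. The equality in \eqref{shift}, with $y=C_1+\beta$, then gives
\begin{equation}
P_b(U\ge\beta\text{ on }J)\ge c .
\label{lower}
\end{equation}

Call $Y$ a \emph{margin} on $J$ if it is a nondecreasing real functional of the path on $J$ such that $Y(U+y)=Y(U)+y$ for constants $y$. An example is $\min_JU$. Every margin is 1-Lipschitz. Raising the event $\{U\ge b,\ Y\ge y_0\}$ by $yg_J$ maps it into $\{U\ge b,\ Y\ge y_0+y\}$. So \eqref{shift} yields
\begin{equation}
P_b(y_0\le Y<y_0+y)\le Cy\ell .
\label{density}
\end{equation}

(d) \emph{The remote part of the wall is forgotten.} Let $Y,Y'$ be margins on intervals of length at most $\ell$, at distance $d$. Replace $\mathbf 1_{Y\ge0}$ by a linear ramp in $Y$ of width $y$, and do the same for $Y'$. By \eqref{density} and \eqref{cov}, the covariance of the two indicators is at most $Cy\ell+2y^{-2}e^{-\eta d/2}$ in absolute value. Choosing $y=e^{-\kappa d}$ with $\kappa=\eta/6$, we find
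\begin{equation}
|\Cov_b(\mathbf 1_{Y\ge0},\mathbf 1_{Y'\ge0})|\le C\ell e^{-\kappa d}.
\label{indic}
\end{equation}
Now let two walls $b,b'$ agree on $[s_0,\infty)$, and let the interval of $Y$ lie in $[s_0+d,\infty)$. Then
\begin{equation}
|P_b(Y\ge0)-P_{b'}(Y\ge0)|\le C\ell e^{-\kappa d}.
\label{forget}
\end{equation}
Indeed, let $b_j$ equal $b$ on $[s_0-j,\infty)$ and $-\infty$ elsewhere. If $b_{j+1}\ne b_j$, then $P_{b_{j+1}}$ is $P_{b_j}$ conditioned on $Y_j\ge0$, where $Y_j$ is the margin $\inf_{[s_0-j-1,s_0-j]}(U-b)$. By \eqref{lower}, $P_{b_j}(Y_j\ge0)\ge c$. By \eqref{indic}, this conditioning changes the probability of $Y\ge0$ by at most $C\ell e^{-\kappa(d+j)}$. Since $P_{b_j}\to P_b$ in total variation, summing over $j\ge0$ compares $P_b$ with $P_{b_0}$. The same holds for $b'$, and $b_0'=b_0$.

\medskip
{\em Survival and hitting.} Let $Y$ be a margin on $[0,\ell]$. By \eqref{forget}, the limit
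\[
\Pi(Y)=\lim_{n\to\infty}P(Y\ge0\mid U\ge0\text{ on }[-n,0])
\]
exists, and is approached with error at most $C\ell e^{-\kappa n}$.

Write $b^T$ for the function equal to $b$ up to time $T$ and to $-\infty$ afterwards. Call $b$ a \emph{boundary} if $b(s)=xe^{-Hs}$ for some real $x$ and all large $s$, and if $b^T$ is a wall for every $T$, with a common $\beta$. By \eqref{lower}, it is enough to check $Z(b^T)>0$ for one $T$. Thus $b=-e^{-Hs}$ is a boundary, because $X$ is continuous at $0$. Constants may now depend on the boundary.

Let $Y^T$ denote $Y$ evaluated on $U(T+\cdot)$, and let $Y'$ be any random variable with $|Y'-Y^T|\le|x|e^{-HT}$. With $\delta=\min(H,\kappa)/3$, we claim that
\begin{equation}
P_{b^T}(Y'\ge0)=\Pi(Y)+O(\ell e^{-\delta T}),
\label{limit}
\end{equation}
uniformly in $Y$ and $\ell$. By \eqref{density} we may replace $Y'$ by $Y^T$. Put $\epsilon=|x|e^{-HT/2}$. Let $b_-$, $b_*$, $b_+$ be $b^T$ with its values on $[T/2,T]$ replaced by $-\epsilon$, $0$, $\epsilon$, respectively. By \eqref{density}, $Z(b_+)\ge(1-CT\epsilon)Z(b_-)$. Both $b^T$ and $b_*$ lie between $b_-$ and $b_+$, so their conditional laws differ by $O(T\epsilon)$ in total variation. Finally, \eqref{forget} removes the part of $b_*$ before $T/2$ at a cost $C\ell e^{-\kappa T/2}$. Stationarity and the definition of $\Pi$ give \eqref{limit}.

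Take first $Y=\min_{[0,u]}U$ and $Y'=\min_{[T,T+u]}(U-b)$, and write $\Pi_u=\Pi(Y)$. Uniformly for bounded $u$,
\[
Z(b^{T+u})/Z(b^T)=\Pi_u+O(e^{-\delta T}).
\]
It follows that $\Pi_{u+u'}=\Pi_u\Pi_{u'}$. Moreover $\Pi_u$ is nonincreasing, and it is positive by \eqref{lower}. Hence $\Pi_u=e^{-\theta u}$, with a finite $\theta\ge0$ that does not depend on $b$. The function $\log Z(b^T)+\theta T$ therefore varies by $O(e^{-\delta T})$ on $[T,T+1]$. These variations are summable, so
\begin{equation}
Z(b^T)=B_b\,e^{-\theta T}\,[1+O(e^{-\delta T})],\qquad 0<B_b<\infty .
\label{surv}
\end{equation}
This includes the stationary persistence probability $P(U\ge0\text{ on }[0,T])$. That probability tends to zero, since $r(s)\to0$ makes $U$ ergodic. Thus $\theta>0$.

Consider next the event that $X$ reaches $e^{HT}$ before crossing the boundary,
\[
\cE=\{\text{there is }\tau\text{ with }U(\tau)\ge e^{H(T-\tau)}\text{ and }U\ge b\text{ on }(-\infty,\tau]\}.
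\]
For an integer $1\le k\le T/2$, let $\cE_k$ be the same event with $|\tau-T|\le k$. A later $\tau$ requires survival up to $T+k$. An earlier $\tau$ lies in $[T-j-1,T-j]$ for some integer $j\ge k$. It requires survival up to $T-j-1$, and then a value of $U$ of at least $e^{Hj}$ in that interval. Since $Z(b^s)\le Ce^{-\theta s}$ for all real $s$, Eq.~\eqref{height} gives
\begin{equation}
0\le P(\cE)-P(\cE_k)\le Ce^{-\theta(T+k)}+C\sum_{j\ge k}e^{-\theta(T-j-1)}\exp(-ce^{Hj})\le Ce^{-\theta(T+k)} .
\label{window}
\end{equation}

Although hitting is not a convex event, within this window it is described by a margin. Indeed $\cE_k=\{U\ge b^{T-k},\ Y'\ge0\}$, where
\[
Y'=\max_{|\tau-T|\le k}\ \min\Big\{U(\tau)-e^{H(T-\tau)},\ \min_{[T-k,\tau]}(U-b)\Big\}.
\]
Setting $b=0$ in this expression changes it by at most $|x|e^{-H(T-k)}$. The result is the translate by $T-k$ of
\[
Y_k=\max_{0\le\tau\le2k}\ \min\Big\{U(\tau)-e^{H(k-\tau)},\ \min_{[0,\tau]}U\Big\},
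\]
which is a margin on $[0,2k]$ depending on neither $T$ nor $b$. Put $\cR_k=e^{\theta k}\Pi(Y_k)$. Equations \eqref{limit}--\eqref{window} give
\[
e^{\theta T}P(\cE)/B_b=\cR_k+O(e^{-\theta k})+O\big(k\,e^{\theta k-\delta(T-k)}\big).
\]
Comparing two fixed values $k<k'$ and letting $T\to\infty$ shows that $|\cR_k-\cR_{k'}|\le Ce^{-\theta k}$. Hence $\cR_k=\cR+O(e^{-\theta k})$ for a finite $\cR$ independent of $b$. Choosing $k=\lfloor\delta T/(4\theta+2\delta)\rfloor$, we conclude that
\begin{equation}
P(\cE)=B_b\,e^{-\theta T}\,[\cR+O(e^{-\delta'T})],\qquad\delta'=\frac{\theta\delta}{4\theta+2\delta}.
\label{hit}
\end{equation}
Also $\cR>0$, because $P(\cE)\ge Z(b^T)\,P_{b^T}(U(T)\ge1)\ge cZ(b^T)$ by \eqref{lower}.

Now let $b=-e^{-Hs}$. By \eqref{density} with no wall, the minimum of $U-b$ over an interval with rational endpoints is almost surely nonzero. Touching the boundary and crossing it are therefore equivalent. So $S(e^T)=Z(b^T)$ and, by self-affinity, $Q(z)=P(\cE)$ with $e^{HT}=(1-z)/z$. This proves \eqref{main}, with $B=B_b$ and $A=\cR B$.

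We record two tail bounds for later use. Let $N=\max_{[0,1]}|X|$. For $y\ge0$ and $t,L\ge1$,
\begin{align}
P(N\ge y,\ X\ge-N\text{ on }[0,t])&\le Ce^{-cy}\,t^{-\theta},\label{tail1}\\
P(N\ge y,\ X\text{ reaches }L\text{ before going below }-N)&\le Ce^{-cy}\,L^{-\phi}.\label{tail2}
\end{align}
Indeed, $N\ge y$ requires $\|U\|_{[-j-1,-j]}\ge ye^{Hj}$ for some $j\ge0$. By \eqref{height}, $P_b(N\ge y)\le Ce^{-cy}$ uniformly over walls $b\le0$. On the event $n-1\le N\le n$ we use the boundary $b=-ne^{-Hs}$, for which scaling gives $Z(b^s)\le Cn^{\phi}e^{-\theta s}$ for all $s$. Summing over integers $n\ge\max(y,1)$ proves \eqref{tail1}. For \eqref{tail2} we also split the values of $\tau$ as in \eqref{window}, with $k=0$, and separate the conditions on $N$ and $U(\tau)$ by the Cauchy--Schwarz inequality under $P_{b^{T-j-1}}$.

\medskip
{\em Amplitude ratio for fBm.} Since $\cR$ is the same for all boundaries, we may compute it on any convenient superposition of them. Let $m=\min_{[0,1]}X$, and for real $x$ define
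\begin{align*}
S_x(t)&=P(m<x,\ X\ge x\text{ on }[1,t]),\\
Q_x(L)&=P(m<x,\ \text{and for some }t\ge1,\ X(t)\ge x+L\text{ and }X\ge x\text{ on }[1,t]).
\end{align*}
The first is the difference of the survival probabilities for two boundaries: the level $x$ imposed from time $1$, and the level $x$ imposed from time $0$. The latter probability is zero if $x\ge0$. Likewise $Q_x$ is the difference of the two hitting probabilities, up to a negligible term bounded by $P(N\ge x+L)$. By \eqref{surv} and \eqref{hit}, there is a function $B(x)\ge0$ such that
\[
t^{\theta}S_x(t)\to B(x),\qquad L^{\phi}Q_x(L)\to\cR\,B(x).
\]
Both events force $|x|\le N$. So \eqref{tail1} and \eqref{tail2} bound the two left sides by $Ce^{-c|x|}$, the second one for $|x|\le L/2$. The range $|x|>L/2$ contributes $O(e^{-cL})$ to $\int Q_x\,dx$. Both limits may therefore be integrated over $x$.

For fBm, stationarity of the increments evaluates both integrals. The first is computed by a device that goes back to Molchan~\cite{Molchan} and is also used in~\cite{HN}:
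\[
\int S_x(t)\,dx=\big\langle\min_{[1,t]}X-\min_{[0,t]}X\big\rangle=\langle M\rangle\,[t^H-(t-1)^H].
\]
Since $\theta=1-H$, this gives $\int B(x)\,dx=H\langle M\rangle$.

For the second, count the excursions above $x$ that begin in a given time window and reach $x+L$, and integrate over $x$. By stationarity of the increments, the mean is proportional to the length of the window. By scaling, it equals $\rho L^{1-1/H}=\rho L^{-\phi}$ for the window $(0,1]$.

For each path, discard the levels $X(0)$, $X(1)$ and the values of local minima, which form a countable set. For all other $x$, the event defining $Q_x$ implies that such an excursion exists. Conversely, the event occurs if such an excursion takes more than unit time to reach $x+L$, and there is at most one of these. Hence
\[
\rho_L\le L^{\phi}\int Q_x(L)\,dx\le\rho ,
\]
where $\rho_L$ is defined like $\rho$ but counts only the excursions that take longer than $L^{-1/H}$ to reach $x+1$. By monotone convergence $\rho_L\to\rho$. Thus $\rho=\cR H\langle M\rangle$, which shows that $\rho$ is finite and proves \eqref{ratio}.

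As a check, Brownian motion has $\rho=1/2$ and $\langle M\rangle=\sqrt{2/\pi}$. Then $A/B=\sqrt{\pi/2}$, in agreement with $Q(z)=z$ and $S(t)\sim\sqrt{2/(\pi t)}$.

\medskip
{\em Diffusion in a random potential.} A particle diffusing in a potential $V$ has the hitting probability $Q(x,L)=\int_0^xe^{2V}/\int_0^Le^{2V}$~\cite{MRZ}. Let $V$ belong to our class, with space in the role of time. A continuous Gaussian process with nondegenerate increments has almost surely a unique maximizer on a compact interval~\cite{KP}. Let $x_m$ be the maximizer of $V$ on $[0,1]$, and put $\overline Q(z)=P(x_m\le z)$. As observed in~\cite{MRZ}, rescaling and Laplace's method show that the disorder average of $Q(zL,L)$ tends to $\overline Q(z)$ as $L\to\infty$, at every continuity point. We prove that
\begin{equation}
\lim_{z\to0}z^{-\theta_V}\,\overline Q(z)=A_V\in(0,\infty).
\label{disorder}
\end{equation}

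We use the earlier notation for $X=-V$, so that $\theta=\theta_V$. Let $\sigma_t$ be the minimizer of $X$ on $[0,t]$, and put $p(t)=P(\sigma_t\le1)=\overline Q(1/t)$. By \eqref{tail1}, $t^\theta p(t)$ is bounded above. By \eqref{surv} it is bounded away from zero, since $p(t)\ge P(X\ge0\text{ on }[1,t])$. It remains to show that it converges.

Fix $v>1$, $n\ge1$ and $y>0$, and let $t>v$. By \eqref{bump}, the function $h(u)=u^Hg(\log u)$, with $h(0)=0$, is strictly increasing. Put $\Delta=y[h(v)-h(1)]>0$ and $\cA=\{\sigma_t\le1,\ N\le n\}$. Raising $U$ by $yg$ raises $X$ by $yh$. So \eqref{tail1} and \eqref{shift} give
\[
P(\cA+yh)\ge p(t)-C(e^{-cn}+y\,n^{\phi})\,t^{-\theta}.
\]
Every path in $\cA+yh$ has $m\ge-n$ and $\min_{[v,t]}X\ge m+\Delta$. The event $m=0$ is null, because $\theta>0$. Apart from it, such a path belongs to one of the disjoint events
\[
\cA_j=\{-(j+1)\Delta\le m<-j\Delta,\ \ X\ge-j\Delta\text{ on }[v,t]\},\qquad0\le j\le n/\Delta .
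\]
Each $\cA_j$ implies $\sigma_t\le v$, an event of probability $p(t/v)$. Each $P(\cA_j)$ is the difference of two probabilities of the form \eqref{surv}, with the constraints $m\ge-(j+1)\Delta$ and $m\ge-j\Delta$ respectively; for $j=0$ the second is zero. Hence $t^\theta\sum_jP(\cA_j)$ converges, and
\[
\limsup_{t\to\infty}t^\theta p(t)-C(e^{-cn}+y\,n^\phi)\le\lim_{t\to\infty}t^\theta\sum_jP(\cA_j)\le v^{\theta}\liminf_{t\to\infty}t^\theta p(t).
\]
Letting $y\to0$, then $n\to\infty$ and $v\to1$, proves \eqref{disorder}. For an fBm potential the exponent is $1-H_V$, where $H_V$ is its Hurst exponent. For the Sinai model, the arcsine law gives $A_V=2/\pi$.

\medskip
{\em Limits of universality.} In several solvable models $Q(z)$ equals the regularized incomplete Beta function $I_z(\phi,\phi)$~\cite{MRZ,Bremont}. For fBm, simulations~\cite{MRZ} and perturbation theory~\cite{Wiese} show deviations from this form. Near $H=1$ there is a short proof that it fails.

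Define $T$ by $e^{-(1-H)T}=\sqrt3/2$ and $z$ by $e^{HT}=(1-z)/z$, and let $H\to1$. Then $\phi\to0$, $z\to0$ and $z^\phi\to\sqrt3/2$, so $I_z(\phi,\phi)\to\sqrt3/4$. A successful path either reaches $e^{HT}$ before the logarithmic time $T-\sqrt T$, or is above $-1$ at both logarithmic times $\sqrt T$ and $T-\sqrt T$. The first case has probability at most $\langle M\rangle e^{-H\sqrt T}$. This tends to zero, since $\langle M\rangle\le1$ for $H\ge1/2$ by the Sudakov--Fernique comparison with Brownian motion. In the second case, two values of $U$ exceed thresholds that tend to zero. Their correlation tends to $\sqrt3/2$, because
\[
r(s)=\tfrac12e^{-Hs}+\tfrac12e^{Hs}\,[1-(1-e^{-s})^{2H}]=He^{-(1-H)s}+O(e^{-Hs}).
\]
Hence $\limsup Q(z)\le\frac14+\frac1{2\pi}\arcsin\frac{\sqrt3}2=\frac5{12}<\frac{\sqrt3}4$, which proves $iii)$.

The relation $\phi=\theta/H$ itself needs some assumption beyond self-affinity. Multiply a Brownian motion by an independent factor $\zeta\in(0,1)$ with $P(\zeta\le y)=\sqrt y$. The result is symmetric and self-affine with $H=1/2$, and it still has $Q(z)=z$. But $S(t)$ is of order $\langle\min(1,1/(\zeta\sqrt t))\rangle$, that is, of order $t^{-1/4}$. Thus $\theta/H=1/2$ while $\phi=1$. Here the surviving paths remember their small amplitude forever, whereas for the processes in our class Eq.~\eqref{forget} shows that the influence of the remote past decays.

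\begin{thebibliography}{99}
\bibitem{ZRM} A. Zoia, A. Rosso, and S. N. Majumdar, Phys. Rev. Lett. {\bf 102}, 120602 (2009).
\bibitem{MRZ} S. N. Majumdar, A. Rosso, and A. Zoia, Phys. Rev. Lett. {\bf 104}, 020602 (2010); arXiv:0911.3815.
\bibitem{BB} D. J. Bicout and T. W. Burkhardt, J. Phys. A {\bf 33}, 6835 (2000).
\bibitem{Bremont} J. Br\'emont, L. R\'egnier, O. B\'enichou, and R. Voituriez, {\em Persistence exponents of self-interacting random walks}, arXiv:2410.18699.
\bibitem{Molchan} G. M. Molchan, Commun. Math. Phys. {\bf 205}, 97 (1999).
\bibitem{ADGP} F. Aurzada, A. Devulder, N. Guillotin-Plantard, and F. P\`ene, {\em Random walks and branching processes in correlated Gaussian environment}, arXiv:1607.00999.
\bibitem{Wiese} K. J. Wiese, Phys. Rev. E {\bf 99}, 032106 (2019).
\bibitem{Dolgushev} M. Dolgushev {\em et al.}, {\em Evidence and quantification of memory effects in competitive first passage events}, arXiv:2402.05005.
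\bibitem{Monch} C. M\"onch, {\em Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion}, arXiv:2607.21374.
\bibitem{HN} E. Hashorva and S. Novikov, {\em Sharp persistence asymptotics for fractional Brownian motion}, arXiv:2612.33510.
\bibitem{FFM} N. Feldheim, O. Feldheim, and S. Mukherjee, Commun. Pure Appl. Math. {\bf 78}, 1949 (2025).
\bibitem{Bogachev} V. I. Bogachev, {\em Gaussian Measures} (American Mathematical Society, Providence, 1998).
\bibitem{BMS} A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994); B. Helffer, J. Funct. Anal. {\bf 155}, 571 (1998).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{Borell} C. Borell, Ark. Mat. {\bf 12}, 239 (1974).
\bibitem{KP} J. Kim and D. Pollard, Ann. Statist. {\bf 18}, 191 (1990), Lemma 2.6.
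\end{thebibliography}

\end{document}
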